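# Total Variation Limits for Entropic Optimal Transport: The Exchange Rate between Unpaired and Paired Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many independent draws from an entropic optimal transport plan can be produced from samples of its unknown marginals. Let $\rho$ be the maximal correlation of the plan. From $n$ observations of each marginal one can select and match $(1-\rho)n$ pairs whose joint law is within $o(1)$, in total variation, of an i.i.d. sample from the population plan. Conversely, $(1+\rho)n$ pairs can be turned into $n$ independent observations of each marginal. Both constants are optimal, and beyond them we find the exact limit of the smallest possible error. The results hold uniformly over all marginals and all measurable costs with a given bound. They extend to unbounded costs when the plan has a square-integrable density, and to trajectories through several marginals. Consequently, statistical guarantees for i.i.d. paired data transfer to unpaired data, with no assumption on smoothness or dimension.

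## 1. Introduction

For probability measures $P,Q$ on Polish spaces and a measurable cost $c\ge0$, the entropic optimal transport problem is
$$\min_{\pi\in\Pi(P,Q)}\int c\,d\pi+\epsilon\,\mathrm{KL}(\pi\mid P\otimes Q),\tag{1}$$
where $\Pi(P,Q)$ is the set of couplings. We absorb $\epsilon$ into $c$. Under mild conditions, the minimizer $\pi$ has a density $\xi(x,y)=e^{f(x)+g(y)-c(x,y)}$ with respect to $P\otimes Q$.

The plan $\pi$ often stands in for a joint law that cannot be sampled. Cells are destroyed when they are measured (Schiebinger et al., 2019), and two surveys interview different people (Koo et al., 2026). One sees only independent samples $X_1,\dots,X_{n_1}\sim P$ and $Y_1,\dots,Y_{n_2}\sim Q$. Functionals of the empirical plan converge at the parametric rate (Rigollet and Stromme, 2025), and González-Sanz and Hundrieser (2023) proved that they have Gaussian limits for every bounded measurable cost.

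Such limits do not justify a common use of the plan, which is to draw pairs from it and pass them to a method designed for i.i.d. paired data. If $P$ has no atoms, then $m\gg\sqrt{n_1}$ draws from the empirical plan contain ties, so their total variation distance from $\pi^{\otimes m}$ tends to one. We ask whether unpaired data can replace paired data for all statistical purposes at once, and at what price. The answer is governed by the maximal correlation
$$\rho=\sup_{u,v}\ \mathrm{Corr}_\pi\big(u(X),v(Y)\big).$$

**Theorem 1.1.** *Let $\Theta$ be a class of triples $(c,P,Q)$ on which $\xi^2$ is uniformly integrable under $P\otimes Q$ and $\rho$ is bounded away from one. An example is the class of all triples with $\|c\|_\infty\le c_0$. Let $m\to\infty$ and $m/n_i\to t_i\in(0,\infty)$, and consider the condition*
$$(1-t_1)(1-t_2)\ge\rho^2.\tag{2}$$

1. *Suppose that $t_1,t_2<1$ and that (2) holds on $\Theta$. A randomized rule that sees only the matrix $(c(X_a,Y_b))_{a,b}$ selects $m$ disjoint pairs such that*
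$$\sup_\Theta\ \mathrm{TV}\Big(\mathrm{Law}\big((X_{a_l},Y_{b_l})_{l\le m}\big),\ \pi^{\otimes m}\Big)\to0.$$
2. *Suppose that $t_1,t_2>1$ and that (2) holds on $\Theta$. From $m$ i.i.d. pairs with law $\pi$, a rule of the same kind selects $n_1$ first and $n_2$ second coordinates. Their law is within $o(1)$ of $P^{\otimes n_1}\otimes Q^{\otimes n_2}$ in total variation, uniformly on $\Theta$.*
3. *In either regime, if (2) fails at a triple in $\Theta$, then no procedure has vanishing error uniformly near that triple. The local minimax error is the distance $\delta>0$ between two explicit Gaussian laws, given in (5).*

For $n_1=n_2=n$, the two thresholds are $m=(1-\rho)n$ and $m=(1+\rho)n$. The rules depend on $\Theta$ only through two scalar tuning sequences.

The necessity of (2) is visible at the level of weak limits. Let $u,v$ have unit variance and attain $\rho$. Then $\int u\,dP-\int v\,dQ$ is estimated with variance $2(1-\rho)/m$ from pairs, and with variance at best $2/n$ from unpaired data. The theorem says that this one-dimensional obstruction is the only one.

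The construction starts from a simple observation. In a true sample from $\pi$, the two empirical marginals fluctuate together, and no matching can create this correlation. We create it by choosing which points to discard, and we match only afterwards.

Square integrability is close to necessary for selection rules (Proposition 3.4). We leave that small gap open, and we do not obtain rates for the $o(1)$ terms.

### 1.1. Summary of applications

Section 4 shows that minimax risks for unpaired and paired data agree up to the factors $1\pm\rho$ in sample size, simultaneously for all bounded losses. It also gives distribution-free confidence bands.

For a bounded cost, the worst exchange rate over all marginals is determined by Birkhoff's contraction coefficient. For the quadratic cost on bounded sets with one log-concave marginal, a pair costs $O(1+1/\epsilon)$ unpaired observations in every dimension. Finally, $n$ individuals per snapshot yield $\frac{1-\rho}{1+\rho}n$ whole trajectories, for any fixed number of snapshots.

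### 1.2. Related works

Rates and weak limits for smooth costs are due to Genevay et al. (2019), Mena and Niles-Weed (2019), González-Sanz et al. (2022) and Goldfeld et al. (2024), among others. Recent work adds further distributional limits (Arenas-Velilla et al., 2026), finite-sample bounds (González-Sanz et al., 2026) and minimax rates (Leung et al., 2026). These results concern estimators. Even an estimate of $\pi$ at the parametric Hellinger rate would certify only $o(n)$ draws.

The closest work concerns *broken samples*, that is, paired samples whose pairing is lost. Their likelihood ratio is a permanent. Bai and Hsing (2005) computed its second moment, and Jiao et al. (2025) showed that square integrability and maximal correlation decide whether the dependence can be detected. Harchaoui et al. (2024) studied the Gibbs matching used below and found the limit of the permanent for a fixed plan; see also Duan et al. (2026). Step 4 of our proof is a uniform version of their chaos expansion. To our knowledge, the conversion between the two kinds of data, and its rate, are new.

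In Le Cam's terms, we compute deficiencies. On finite spaces, their values can be deduced from the classical comparison of Gaussian shifts (Torgersen, 1991). In infinite dimensions, the usual reduction to a Gaussian experiment needs smoothness (Nussbaum, 1996), which is not available here. A related question, that of enlarging a sample, is studied by Axelrod et al. (2024).

Our selection step borrows from rerandomization (Morgan and Rubin, 2012) and from importance resampling (Rubin, 1988). Its analysis uses sampled kernel operators (Koltchinskii and Giné, 2000), Wiener limits of degenerate $U$-statistics (Dynkin and Mandelbaum, 1983) and Lindeberg's method for multilinear forms (Mossel et al., 2010).

### 1.3. Notation

We write $L_0^2$ for the centered functions in $L^2$. The operator norm is $\|\cdot\|$ and the Hilbert–Schmidt norm is $\|\cdot\|_{HS}$. An operator on a direct sum is *block-scalar* if it is a multiple of the identity on each summand. Constants $\mathcal K$ may change between lines and never depend on the sample sizes.

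## 2. Preliminaries

We treat a fixed number $k\ge2$ of marginals. A *model* $\theta$ consists of probability measures $P_i$ on Polish spaces $\Omega_i$, Borel costs $c_i:\Omega_i\times\Omega_{i+1}\to[0,\infty]$, and couplings of $P_i$ and $P_{i+1}$ with densities
$$\xi_i(x,y)=e^{f_i(x)+g_i(y)-c_i(x,y)},$$
where $f_i,g_i$ are real-valued. If $c_i$ is integrable, such a coupling exists and is the unique solution of (1) (Nutz, 2021, Theorem 4.2). The plan of the model is the Markov law
$$d\pi=\prod_{i<k}\xi_i(x_i,x_{i+1})\prod_{i\le k}dP_i(x_i).$$

Let $\mathcal Z$ be the disjoint union of the $\Omega_i$, with measure $\mu=\sum_iP_i$, and let $H=\bigoplus_iL_0^2(P_i)$. A kernel in $L^2(\mu^{\otimes r})$ is *degenerate* if it belongs to $H^{\otimes r}$. We identify Hilbert–Schmidt operators on $H$ with degenerate kernels on $\mathcal Z^2$.

Let $\zeta_i$ equal $\xi_i-1$ on $\Omega_i\times\Omega_{i+1}$ and zero elsewhere. Its operator norm is the maximal correlation of the $i$-th coupling. Put
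$$\zeta=\sum_i\zeta_i,\qquad \rho=\|\zeta\|=\max_i\|\zeta_i\|,\qquad A=\sum_{j=1}^{k-1}\big(\zeta^j+(\zeta^*)^j\big),\qquad\Gamma=I+A.\tag{3}$$
By the Markov property, every $u\in H$ satisfies
$$(\Gamma u)_i=\mathbb E_\pi\Big[\sum_ju_j(X_j)\,\Big|\,X_i\Big],\qquad\langle u,\Gamma u\rangle=\mathrm{Var}_\pi\Big(\sum_ju_j(X_j)\Big).\tag{4}$$

A class $\Theta$ of models is *admissible* if
$$\lim_{\lambda\to\infty}\sup_\Theta\max_i\int\xi_i^2\,1\{\xi_i>\lambda\}\,d(P_i\otimes P_{i+1})=0\quad\text{and}\quad\rho_0:=\sup_\Theta\rho<1.$$
There are two basic examples.

- *All models with $0\le c_i\le c_0$.* The ratio $\xi_i(x,y)\xi_i(x',y')/[\xi_i(x,y')\xi_i(x',y)]$ lies in $[e^{-2c_0},e^{2c_0}]$. Clearing the denominator and integrating in $x',y'$ shows that $\xi_i$ lies in the same interval. Hence $\rho\le1-e^{-2c_0}$.
- *A single model with finite costs and $\xi_i\in L^2$.* By compactness, $\|\zeta_i\|$ is attained. The value one would force $u(x)=v(y)$ for $P_i\otimes P_{i+1}$-almost all $(x,y)$, with $u,v$ centered and nonzero, which is impossible.

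We compare the *unpaired* law $\bigotimes_iP_i^{\otimes n_i}$ with the *paired* law $\pi^{\otimes m}$. All limits are taken along sample sizes with $m\to\infty$ and $m/n_i\to t_i\in(0,\infty)$. In the *pairing regime*, all $t_i<1$, the input is unpaired and the target is paired. In the *unpairing regime*, all $t_i>1$ and the roles are reversed. The upper sign in $\pm$ always refers to the pairing regime.

A *procedure* is a Markov kernel that may depend on the costs but not on the marginals. Its *error* is the total variation distance between the law of its output and the target.

Define
$$T=\mathrm{diag}(t_i),\qquad M=T^{-1/2}\Gamma T^{-1/2},\qquad\kappa_0=\tfrac12\min_i|1-1/t_i|.$$
Call an eigenvalue $\gamma$ of $M$ *deficient* if $\pm(\gamma-1)<0$. With $\gamma_1,\dots,\gamma_d$ the deficient eigenvalues, counted with multiplicity, set
$$\delta(\theta)=\mathrm{TV}\Big(N\big(0,\mathrm{diag}(\gamma_1,\dots,\gamma_d)\big),\ N(0,I_d)\Big).\tag{5}$$
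If there are none, $\delta(\theta)=0$. The next two lemmas are proved in Appendix A.

**Lemma 2.1.** *The following hold on an admissible class.*

1. $\frac{1-\rho}{1+\rho}I\preceq\Gamma\preceq\frac{1+\rho}{1-\rho}I$.
2. *$M$ has an orthonormal eigenbasis, and the number of eigenvalues with $\pm(\gamma-1)\le\kappa_0$ is uniformly bounded. In particular, (5) is well defined, and $\delta=0$ if and only if $\pm(\Gamma-T)\succeq0$.*
3. *Let $k=2$ and let $s_1=\rho\ge s_2\ge\cdots$ be the singular values of $\zeta$. There is one deficient eigenvalue for each $j$ with $s_j^2>(1-t_1)(1-t_2)$, and it solves $(1-t_1\gamma)(1-t_2\gamma)=s_j^2$. Thus $\delta=0$ if and only if (2) holds.*

For $k$ lists $(x_a^i)_{a\le m}$, define the normalized permanents
$$L_i=\frac1{m!}\sum_{\tau}\prod_{a\le m}\xi_i\big(x_a^i,x_{\tau(a)}^{i+1}\big),\qquad L=\prod_{i<k}L_i.$$
The *Gibbs matching* draws independent permutations $\tau_i$ with probabilities proportional to $\exp(-\sum_ac_i(x_a^i,x^{i+1}_{\tau(a)}))$, using the identity if all weights vanish. It returns the $m$ paths $(x_a^1,x^2_{\tau_1(a)},x^3_{\tau_2\tau_1(a)},\dots)$. To *shuffle* $m$ paths is to permute each of their $k$ coordinate lists independently and uniformly.

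**Lemma 2.2.** *A shuffled sample from $\pi^{\otimes m}$ has density $L$ with respect to $\bigotimes_iP_i^{\otimes m}$. If $k$ lists have a density $\varphi$ that is symmetric within each list, then the law of their Gibbs matching is at total variation distance $\frac12\|\varphi-L\|_1$ from $\pi^{\otimes m}$.*

We use standard facts on Gaussian processes (Janson, 1997). Let $\mathcal N(\Sigma)$ be the law of the centered Gaussian process on $H$ with covariance $\Sigma$. For an isonormal process $G\sim\mathcal N(I)$, let $I_r^G$ be the Wiener–Itô integral of order $r$. If $\Sigma$ is positive and invertible and $\Sigma-I$ is Hilbert–Schmidt, then
$$\Lambda_\Sigma(G):=\frac{d\mathcal N(\Sigma)}{d\mathcal N(I)}(G)=\mathrm{const}\cdot\exp\Big(\tfrac12I_2^G(I-\Sigma^{-1})\Big).\tag{6}$$

## 3. Total Variation Limits

### 3.1. The selection procedure

The procedure starts from $k$ *pools* of sizes $N_i$ and keeps $K_i$ points of pool $i$.

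- In the pairing regime, the pools are the samples and $(N_i,K_i)=(n_i,m)$.
- In the unpairing regime, they are the shuffled coordinate lists and $(N_i,K_i)=(m,n_i)$.

Put $d_i=K_i/N_i$ and $D=\lim\mathrm{diag}(d_i)=T^{\pm1}$. We write $Z_a$ for the pooled points and $i(a)$ for the pool containing $a$.

Fix $J\in\mathbb N$ and $\kappa\in(0,\kappa_0]$. Let $\chi(x)=x$ for $x\ge\kappa$ and $\chi(x)=\kappa/2+x_+^2/(2\kappa)$ for $x\le\kappa$. This function is $C^1$, with $\chi\ge\kappa/2$ and $0\le\chi(x)-x_+\le\kappa$. Let $R=|I-T^{-1}|^{1/2}$. For a self-adjoint operator $S$ on a $k$-fold direct sum, define
$$C(S)=R^{-1}\chi\Big(\pm\big(T^{-1/2}(I+S)T^{-1/2}-I\big)\Big)R^{-1},\qquad B(S)=I-C(S)^{-1}.\tag{7}$$
Note that $C(0)=I$. The procedure has four stages.

1. Rescale the rows and columns of the matrix $e^{-c_i(Z_a,Z_b)}$ between pools $i$ and $i+1$ so that all row and column averages equal one. Call the result $\hat\xi_i$, and put $\hat\xi_i=1$ if no such scaling exists. Let $\hat\zeta$ be the matrix with blocks $(\hat\xi_i-1)/\sqrt{N_iN_{i+1}}$ in positions $(i,i+1)$. Form $\hat A$ from $\hat\zeta$ as in (3).
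2. Draw $J$ independent *candidates*, each consisting of independent uniform $K_i$-subsets of the pools. Encode a candidate by the vector
$$\sigma_a=\frac{1\{a\text{ is kept}\}-d_{i(a)}}{\sqrt{d_{i(a)}(1-d_{i(a)})}}.$$
3. Choose one candidate with probability proportional to $\exp(\frac12\sigma^\top B(\hat A)\sigma)$. List the points it keeps from each pool in uniformly random order.
4. In the pairing regime, apply the Gibbs matching to these lists.

Stage 1 is the usual Sinkhorn scaling. Stage 4 can be sampled to any accuracy in polynomial time (Jerrum et al., 2004).

Let $e_m^{\kappa,J}(\theta)$ be the error of this procedure. To define its Gaussian counterpart, let $G_0,\dots,G_J$ be independent isonormal processes on $H$, and put
$$C=C(A),\qquad G_*=D^{1/2}G_0+(I-D)^{1/2}G_1,\qquad w=\frac{\Lambda_C(G_1)}{\frac1J\sum_{l=1}^J\Lambda_C(G_l)}.$$
Let $(\Sigma_{\rm in},\Sigma_{\rm out})$ be $(I,\Gamma)$ in the pairing regime and $(\Gamma,I)$ in the unpairing regime. Set
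$$e^{\kappa,J}(\theta)=\tfrac12\,\mathbb E\,\Big|\,\mathbb E\big[\Lambda_{\Sigma_{\rm in}}(G_0)\,w\,\big|\,G_*\big]-\Lambda_{\Sigma_{\rm out}}(G_*)\Big|.\tag{8}$$
Our main technical result, proved in Section 5, is that the two errors agree asymptotically.

**Theorem 3.1.** *For every admissible $\Theta$ and fixed $\kappa,J$, we have $\sup_\Theta|e_m^{\kappa,J}-e^{\kappa,J}|\to0$.*

In the pairing regime, $J=1$ amounts to matching a random minibatch. Its limiting error is $\mathrm{TV}(\mathcal N(I),\mathcal N(\Gamma))$, however small the $t_i$ are. The selection stage is therefore essential.

### 3.2. Attainability and optimality

**Theorem 3.2.** *For every admissible $\Theta$ there are sequences $\kappa_m\to0$ and $J_m\to\infty$ such that*
$$\sup_{\theta\in\Theta}\big|e_m^{\kappa_m,J_m}(\theta)-\delta(\theta)\big|\to0.$$

Let $\Theta(\theta,r)$ consist of the models with the same costs as $\theta$ and with plans proportional to $e^{\sum_iu_i(x_i)}d\pi$, where $\max_i\|u_i\|_\infty\le r$.

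**Theorem 3.3.** *Let $\{\theta\}$ be admissible. Every sequence of procedures satisfies*
$$\lim_{r\to\infty}\ \liminf_{m\to\infty}\ \sup_{\Theta(\theta,r/\sqrt m)}\mathrm{error}\ \ge\ \delta(\theta).$$
*For small $r_0$ the class $\Theta(\theta,r_0)$ is admissible, and the procedure of Theorem 3.2 for this class attains equality.*

Theorem 1.1 follows from these two theorems and Lemma 2.1.

### 3.3. The integrability condition

For $k=2$, the condition $\xi\in L^2(P\otimes Q)$ says that $\int_0^\infty\pi(\xi>\lambda)\,d\lambda<\infty$. It cannot be weakened by much.

**Proposition 3.4.** *Let $k=2$, $n_1=n_2=n$ and $m=\lfloor tn\rfloor$ with $0<t<1$. Fix any model. If a procedure that outputs only pairs of the form $(X_a,Y_b)$ has vanishing error, then $\lambda\,\pi(\xi>\lambda)\to0$ as $\lambda\to\infty$.*

### 3.4. Proofs for total variation limits

We use the following classical inequality. If $X,Y$ are self-adjoint with orthonormal eigenbases, and $\phi$ is $C^1$ on an interval containing both spectra, then
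$$\|\phi(X)-\phi(Y)\|_{HS}\le\sup|\phi'|\ \|X-Y\|_{HS}.\tag{9}$$
Indeed, $\langle e,(\phi(X)-\phi(Y))f\rangle=(\phi(x)-\phi(y))\langle e,f\rangle$ whenever $Xe=xe$ and $Yf=yf$.

*Proof of Theorem 3.2.* Fix $\kappa$. By (7) and (9), the norms $\|C\|$, $\|C^{-1}\|$ and $\|C-I\|_{HS}$ are bounded on $\Theta$. If $v_j$ are the eigenvalues of $C$, then
$$\mathbb E\Lambda_C^{1+\eta}=\prod_jv_j^{-\eta/2}\big(1-\eta(v_j-1)\big)^{-1/2}.$$
For small $\eta>0$, each factor is $\exp(O((v_j-1)^2))$, so the product is bounded on $\Theta$. The law of large numbers for $\Lambda_C$ therefore holds uniformly in $L^1$. By symmetry in $l$,
$$\mathbb E|w-\Lambda_C(G_1)|=\mathbb E\Big|1-\frac1J\sum_l\Lambda_C(G_l)\Big|\to0\qquad(J\to\infty),$$
uniformly on $\Theta$.

Replace $w$ by $\Lambda_C(G_1)$ in (8). The conditional expectation becomes the density of $G_*$ when $G_0\sim\mathcal N(\Sigma_{\rm in})$ and $G_1\sim\mathcal N(C)$ are independent. Hence, uniformly on $\Theta$,
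$$e^{\kappa,J}\to\mathrm{TV}\big(\mathcal N(\Sigma),\mathcal N(\Sigma_{\rm out})\big),\qquad\Sigma=D^{1/2}\Sigma_{\rm in}D^{1/2}+(I-D)^{1/2}C(I-D)^{1/2}.$$
By (7),
$$(\Sigma,\Sigma_{\rm out})=\begin{cases}\big(T^{1/2}[I+\chi(M-I)]T^{1/2},\ T^{1/2}MT^{1/2}\big)&\text{(pairing)},\\[2pt]\big(M+\chi(I-M),\ I\big)&\text{(unpairing)}.\end{cases}$$

Conjugation by $T^{1/2}$ does not affect total variation, so we may diagonalize $M$. In the direction of an eigenvalue $\gamma$, the target variance is $\gamma$ in the first case and $1$ in the second. In both cases the output variance is
$$\max(\gamma,1)+\chi(x)-x_+,\qquad x=\pm(\gamma-1).$$
Without the term $\chi(x)-x_+$, the distance would be exactly $\delta$. This term is at most $\kappa$, and by Lemma 2.1 it vanishes outside a bounded number of directions. The distance is thus $\delta+O(\kappa)$, uniformly on $\Theta$. Theorem 3.1 and a diagonal argument finish the proof. ∎

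*Proof of Theorem 3.3.* We first prove attainment. A tilted plan $\pi'$ in $\Theta(\theta,r)$ is Markov. Its $(i,i+1)$ marginal has density $\xi_i(x,y)\alpha_i(x)\beta_i(y)$ with respect to $P_i\otimes P_{i+1}$, where $\alpha_i,\beta_i=e^{O(r)}$. So $\pi'$ does define a model with the same costs, with $\xi_i'=e^{O(r)}\xi_i$ and $dP_i'/dP_i=e^{O(r)}$.

Multiplication by $(dP'_i/dP_i)^{1/2}$ is a unitary map $L^2(\mu')\to L^2(\mu)$ that commutes with $T$. It carries $\zeta'$ to a kernel within $O(r)$ of $\zeta$ in $L^2$. Working on $L^2(\mu)$ instead of $H$ adds only the eigenvalues $1/t_i$ to $M$, and these are not deficient. Hence $\Theta(\theta,r)$ is admissible for small $r$, and $\delta(\theta')\to\delta(\theta)$ uniformly as $r\to0$. Theorem 3.2 gives the upper bound.

For the lower bound, assume $\delta>0$. Let $e_1,\dots,e_d$ be orthonormal eigenvectors for the deficient eigenvalues, and put $h_l=\gamma_l^{-1/2}T^{-1/2}e_l$. Then
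$$F_{\rm p}:=\big(\langle h_l,\Gamma h_{l'}\rangle\big)=I_d,\qquad F_{\rm u}:=\big(\langle\Gamma h_l,T^{-1}\Gamma h_{l'}\rangle\big)=\mathrm{diag}(\gamma_l).$$
Replace the $h_l$ by close bounded approximations in $H$, which changes these matrices arbitrarily little. Consider the plans
$$d\pi_\vartheta\propto\exp\Big(m^{-1/2}\sum_l\vartheta_l\sum_ih_l(x_i)\Big)d\pi,\qquad\vartheta\in\mathbb R^d.$$
By (4), the $i$-th marginal has scores $(\Gamma h_l)_i$. So the paired and unpaired experiments are locally asymptotically normal, with information matrices $F_{\rm p}$ and $F_{\rm u}$. Call them $F_{\rm in}$ and $F_{\rm out}$ according to the regime. In both regimes $F_{\rm in}\prec F_{\rm out}$.

Let $\nu_{\rm in}=N(0,F_{\rm in}^{-1})$ and $\nu_{\rm out}=N(0,F_{\rm out}^{-1})$. The set $\mathcal E=\{d\nu_{\rm out}/d\nu_{\rm in}\ge1\}$ is a closed centered ellipsoid. Let $\hat\vartheta$ be $F_{\rm out}^{-1}$ times the score statistic of the target experiment. By Le Cam's third lemma, $\hat\vartheta-\vartheta$ converges in law to $\nu_{\rm out}$ under the target law. When $\hat\vartheta$ is applied to the output of a procedure, we therefore have
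$$\mathbb P_\vartheta(\hat\vartheta-\vartheta\notin\mathcal E)\le\nu_{\rm out}(\mathcal E^c)+\mathrm{error}+o(1)$$
for each fixed $\vartheta$.

Now $\hat\vartheta$ is a randomized estimator in the input experiment. Apply the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) with the loss $1_{\mathcal E^c}$. It gives
$$\sup_{V\subset\mathbb R^d\text{ finite}}\ \liminf_m\ \max_{\vartheta\in V}\mathbb P_\vartheta(\hat\vartheta-\vartheta\notin\mathcal E)\ge\nu_{\rm in}(\mathcal E^c).$$
Each finite $V$ lies in $\Theta(\theta,r/\sqrt m)$ for some $r$. The left side of the theorem is thus at least $\nu_{\rm in}(\mathcal E^c)-\nu_{\rm out}(\mathcal E^c)=\mathrm{TV}(\nu_{\rm in},\nu_{\rm out})$. This tends to $\delta$ as the approximations of the $h_l$ improve. ∎

*Proof of Proposition 3.4.* Suppose that $p_j=\pi(\xi>\lambda_j)$ satisfies $\lambda_jp_j\ge\alpha>0$ along some $\lambda_j\to\infty$. Take $n=\lceil\beta/p_j\rceil$ with $\beta>0$. Under $\pi^{\otimes m}$, some pair has $\xi>\lambda_j$ with probability tending to $1-e^{-t\beta}$. Among all $n^2$ pairs $(X_a,Y_b)$, the probability of finding such a pair is at most $n^2p_j/\lambda_j\le\beta^2/\alpha+o(1)$. For small $\beta$, we have $1-e^{-t\beta}>\beta^2/\alpha$, so the error does not vanish. ∎

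## 4. Applications

### 4.1. Transfer of statistical guarantees

Consider a decision problem on $\Theta$, with known costs and a loss in $[0,1]$. The problem may change with the sample size. Let $\mathcal R_n^{\rm u}$ and $\mathcal R_m^{\rm p}$ be its minimax risks with $n$ unpaired observations per marginal and with $m$ draws from $\pi$.

**Corollary 4.1.** *Let $\Theta$ be admissible, with $t_-I\preceq\Gamma\preceq t_+I$ on $\Theta$ for some $0<t_-<1<t_+$. Then*
$$\mathcal R^{\rm p}_{\lceil t_+n\rceil}-o(1)\ \le\ \mathcal R_n^{\rm u}\ \le\ \mathcal R^{\rm p}_{\lfloor t_-n\rfloor}+o(1),$$
*where the $o(1)$ terms do not depend on the decision problem.*

This follows by composing a decision rule with the procedure of Theorem 3.2. For $k=2$ and $\rho_0>0$, one may take $t_\pm=1\pm\rho_0$. Indicator losses show that rates of convergence in probability transfer, for instance in regression or conditional density estimation under $\pi$.

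### 4.2. Distribution-free inference

Under (2), the selected pairs $(\hat X_l,\hat Y_l)$ inherit every weak limit theorem for i.i.d. samples from $\pi$. They also inherit finite-sample bounds, up to $o(1)$. For example, the Dvoretzky–Kiefer–Wolfowitz inequality gives a band for the whole colocalization curve $s\mapsto\pi(c\le s)$. With probability at least $1-\alpha-o(1)$, uniformly on $\Theta$,
$$\sup_s\Big|\frac1m\sum_{l\le m}1\{c(\hat X_l,\hat Y_l)\le s\}-\pi(c\le s)\Big|\le\sqrt{\frac{\log(2/\alpha)}{2m}}.$$
No variance estimate or bootstrap is needed.

### 4.3. Bounded costs

Let $k=2$. For a bounded cost $c$, put
$$\Delta=\sup\big\{c(x,y')+c(x',y)-c(x,y)-c(x',y')\big\}.$$
The number $\tanh(\Delta/4)$ is the contraction coefficient of Birkhoff (1957), which bounds the convergence rate of Sinkhorn's algorithm. It also has an exact statistical meaning. The next two corollaries are proved in Appendix B.

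**Corollary 4.2.** *In either regime, there are procedures whose error vanishes uniformly over all marginals $(P,Q)$ if and only if $(1-t_1)(1-t_2)\ge\tanh^2(\Delta/4)$. For equal sample sizes, the worst-case price of one pair is $(1+e^{\Delta/2})/2$ observations of each marginal.*

### 4.4. Quadratic costs and Schrödinger bridges

For $c(x,y)=|x-y|^2/(2\epsilon)$, that worst-case price is exponential in $1/\epsilon$. One regular marginal makes it linear.

**Corollary 4.3.** *Let $P$ have a log-concave density supported in a ball of radius $R_1$ in $\mathbb R^d$. Let $Q$ be any law supported in a ball of radius $R_2$. Then the price of one pair satisfies*
$$\frac1{1-\rho}\le2+\frac{4eR_1R_2}{\epsilon}.$$

For $P=Q=N(0,I_d)$ the cost is unbounded. The plan is Gaussian, with $\rho=\sqrt{1+\epsilon^2/4}-\epsilon/2$ and $\int\xi^2\,d(P\otimes Q)=(1-\rho^2)^{-d}$. So Theorem 1.1 applies, and the price is asymptotic to $2/\epsilon$ as $\epsilon\to0$ in every dimension.

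Joining the selected pairs by independent Brownian bridges with diffusivity $\epsilon$ gives $m$ paths. Their law is within $o(1)$ of that of $m$ independent paths of the population Schrödinger bridge.

### 4.5. Trajectory inference

Theorem 3.2 and Lemma 2.1 give the following.

**Corollary 4.4.** *Let $\Theta$ be admissible with $\rho_0>0$. From $k$ independent snapshots of size $n$, one can assemble $m=\lfloor\frac{1-\rho_0}{1+\rho_0}n\rfloor$ trajectories whose law is within $o(1)$ of $\pi^{\otimes m}$, uniformly on $\Theta$.*

No larger constant works for every $k$. For a stationary Gaussian chain, $\Gamma$ acts on linear functions as the matrix $(\rho^{|i-j|})$, whose smallest eigenvalue tends to $\frac{1-\rho}{1+\rho}$ as $k\to\infty$.

## 5. Proof of the Gaussian Approximation

It suffices to prove Theorem 3.1 along an arbitrary sequence $\theta_m\in\Theta$, and we suppress the index $m$. All probabilities refer to the *reference law*, under which the pooled points $Z_a\sim P_{i(a)}$ are independent. The input has density $L_{\rm in}$, and the kept lists should have density $L_{\rm out}$. Here $(L_{\rm in},L_{\rm out})$ is $(1,L)$ in the pairing regime and $(L,1)$ in the unpairing regime.

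The proof has six steps. Steps 1–3 replace the empirical scores by degenerate $U$-statistics, and Step 4 does the same for the permanents. Step 5 compares such statistics with Wiener integrals. Step 6 upgrades this comparison to total variation. The lemmas are proved in Appendix C.

### Step 1 – Calculus of sampled kernels

A sequence of kernels $h\in L^2(\mu^{\otimes r})$ is *tame* if, for each $\eta>0$, there is a uniformly bounded sequence $h'$ with $\sup_m\|h-h'\|_2\le\eta$. By admissibility, the $\zeta_i$ are tame. Tameness is preserved by sums, adjoints, tensor products, compositions, fixed block-scalar factors, and $L^2$ limits that are uniform in $m$.

For a kernel $h$ on $\mathcal Z^2$, define the matrix $h^\circ$ by
$$h^\circ_{ab}=\frac{h(Z_a,Z_b)}{\sqrt{N_{i(a)}N_{i(b)}}}\,1\{a\ne b\}.\qquad\text{Then}\quad\mathbb E\|h^\circ\|_{HS}^2\le\|h\|_2^2.\tag{10}$$

**Lemma 5.1.** *Let $g,h$ be tame degenerate kernels on $\mathcal Z^2$.*

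1. $\|g^\circ h^\circ-(gh)^\circ\|_{HS}=o_p(1)$.
2. *Let $\Phi(S)=\phi(T_0+T_1ST_1)-\phi(T_0)$, with $\phi\in C^1(\mathbb R)$ and fixed block-scalar $T_0,T_1$. If $h$ is symmetric, then $\Phi(h)$ is tame and degenerate, and $\|\Phi(h^\circ)-\Phi(h)^\circ\|_{HS}=o_p(1)$.*

### Step 2 – The empirical Sinkhorn matrix

Write $B=B(A)$.

**Lemma 5.2.** *The kernel $B$ is tame and degenerate, and $\|B(\hat A)-B^\circ\|_{HS}=o_p(1)$.*

### Step 3 – From scores to $U$-statistics

Consider $O(m)$ independent points in $k$ groups with laws $P_1,\dots,P_k$. A *weight vector* $\omega=(\omega_a)$ has unit Euclidean norm on each group and satisfies $\max_a|\omega_a|\le\mathcal Km^{-1/2}$. For a degenerate kernel $h$ of order $r$, let
$$\mathsf U_\omega(h)=\sum_{a_1,\dots,a_r\text{ distinct}}\omega_{a_1}\cdots\omega_{a_r}\,h(Z_{a_1},\dots,Z_{a_r}).$$
Terms with different index sets are orthogonal, so
$$\mathbb E\,\mathsf U_\omega(h)^2\le r!\,\|h\|_2^2.\tag{11}$$

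Candidate $l$ defines the weight vector $\omega^l_a=\sigma^l_a/\sqrt{N_{i(a)}}$, and $(\sigma^l)^\top B^\circ\sigma^l=\mathsf U_{\omega^l}(B)$. Let $\hat p_l$ be the selection probabilities in stage 3. Let $p_l$ be the probabilities proportional to $\exp(\frac12\mathsf U_{\omega^l}(B))$.

**Lemma 5.3.** $\max_{l\le J}|\hat p_l-p_l|=o_p(1)$.

### Step 4 – Expansion of the permanents

Let $[x]_\lambda=\min(x_+,\lambda)$. For $k$ lists of length $m$ and $\omega\equiv m^{-1/2}$, define
$$\tilde L=\prod_{i<k}\Big[\sum_{r=0}^{q}\frac{\mathsf U_\omega(\zeta_i^{\otimes r})}{r!}\Big]_\lambda,\qquad\tilde\Lambda(G)=\prod_{i<k}\Big[\sum_{r=0}^{q}\frac{I^G_{2r}(\zeta_i^{\otimes r})}{r!}\Big]_\lambda.$$

**Lemma 5.4.** *For each $\eta>0$ there are $\lambda$ and $q$ such that $\|L-\tilde L\|_1+\|\Lambda_\Gamma-\tilde\Lambda\|_1\le\eta$ for all large $m$. In particular, $L$ is uniformly integrable.*

### Step 5 – An invariance principle

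**Lemma 5.5.** *Let $\omega^1,\dots,\omega^p$ be deterministic weight vectors whose Gram matrix on group $i$ converges to $g_i$. Let $G^1,\dots,G^p$ be jointly Gaussian isonormal processes on $H$ with*
$$\mathbb E\,G^j(u)G^{j'}(v)=\sum_ig_i(j,j')\langle u_i,v_i\rangle.$$
*For tame degenerate kernels $h_j$ of fixed orders $r_j$, and for every bounded Lipschitz function $\Psi$,*
$$\mathbb E\,\Psi\big((\mathsf U_{\omega^j}(h_j))_{j\le p}\big)-\mathbb E\,\Psi\big((I_{r_j}^{G^j}(h_j))_{j\le p}\big)\to0.$$

### Step 6 – Conditional copies

*Proof of Theorem 3.1.* By Lemma 5.3 and the uniform integrability of $L_{\rm in}$, replacing $\hat p_l$ by $p_l$ changes the output law by $o(1)$ in total variation.

The candidates are exchangeable, and so are the points within each pool. We may therefore fix candidate 1 to keep the first $K_i$ points of each pool. Let $\mathcal S$ be the $\sigma$-field generated by these points. The selected lists have the symmetric density $\mathbb E[L_{\rm in}Jp_1\mid\mathcal S]$. Using Lemma 2.2 in the pairing regime, we obtain
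$$e_m^{\kappa,J}=\tfrac12\,\mathbb E\,\big|\mathbb E[L_{\rm in}Jp_1\mid\mathcal S]-L_{\rm out}\big|+o(1).\tag{12}$$

Replace $L$ by $\tilde L$ in (12), and $\Lambda_\Gamma$ by $\tilde\Lambda$ in (8). By Lemma 5.4, this changes each expression by at most $J\eta$. The variable $W=\tilde L_{\rm in}Jp_1$ is now bounded.

Take $p$ copies $W^{(1)},\dots,W^{(p)}$ that are independent given $\mathcal S$. Each copy uses new points outside candidate 1 and new candidates $2,\dots,J$. Their average differs from $\mathbb E[W\mid\mathcal S]$ by at most $\|W\|_\infty p^{-1/2}$ in $L^2$. It remains to study
$$\mathbb E\,\Big|\frac1p\sum_{j\le p}W^{(j)}-\tilde L_{\rm out}\Big|.\tag{13}$$
This is the expectation of a fixed bounded Lipschitz function of finitely many statistics $\mathsf U_\omega(h)$ with tame degenerate kernels. We now identify the weight vectors and their Gram matrices.

Let $\omega^*$ be the constant weight vector on the kept points. Let $\nu^j$ be the constant weight vector on the new points of copy $j$. Extend all vectors by zero. On group $i$, the vectors $\omega^*,\nu^1,\dots,\nu^p$ are orthonormal. In copy $j$, the constant weight vector on the whole pool and the weight vector of candidate 1 are, respectively,
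$$\sqrt{d_i}\,\omega^*+\sqrt{1-d_i}\,\nu^j\qquad\text{and}\qquad\sqrt{1-d_i}\,\omega^*-\sqrt{d_i}\,\nu^j.$$

A uniform candidate has $\mathbb E\sigma=0$ and $\mathrm{Cov}(\sigma)\preceq2I$. So, on pool $i$, the inner product of its weight vector with an independent unit vector has second moment at most $2/N_i$. The remaining candidates are thus asymptotically orthogonal, in probability, to each other and to all vectors above.

The candidates are independent of the points. We may therefore apply Lemma 5.5 conditionally on them, along subsequences on which the Gram matrices converge almost surely. The Gaussian processes for copy $j$ are
$$G_0^{(j)}=D^{1/2}G_*+(I-D)^{1/2}V^{(j)},\qquad G_1^{(j)}=(I-D)^{1/2}G_*-D^{1/2}V^{(j)},$$
together with $G_2^{(j)},\dots,G_J^{(j)}$. Here $G_*$, the $V^{(j)}$ and the $G_l^{(j)}$ with $l\ge2$ are independent isonormal processes.

These are exactly $p$ copies of $(G_0,\dots,G_J)$ that are independent given $G_*$. By (6), the Gaussian version of $Jp_1$ is $w$. Hence (13) differs by $o(1)$ from the same $p$-copy approximation of the expectation in (8). Let $m\to\infty$, then $p\to\infty$, and finally $\eta\to0$. ∎

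## Appendix A. Omitted proofs of Section 2

*Proof of Lemma 2.1.* Since $\zeta^k=0$,
$$\Gamma=(I-\zeta)^{-1}+(I-\zeta^*)^{-1}-I=(I-\zeta)^{-1}(I-\zeta\zeta^*)(I-\zeta^*)^{-1}.$$
For $u=v-\zeta^*v$, this gives $\langle u,\Gamma u\rangle=\|v\|^2-\|\zeta^*v\|^2$. Moreover, $\|u\|$ lies between $\|v\|-\|\zeta^*v\|$ and $\|v\|+\|\zeta^*v\|$. Assertion 1 follows from $\|\zeta^*v\|\le\rho\|v\|$.

A compact self-adjoint perturbation of a block-scalar operator has countable spectrum, and hence an eigenbasis. A unit eigenvector $e$ of $M$ with $\pm(\gamma-1)\le\kappa_0$ satisfies $\|(M-T^{-1})e\|=\|(\gamma-T^{-1})e\|\ge\kappa_0$. An orthonormal family of such vectors has at most $\|M-T^{-1}\|^2_{HS}/\kappa_0^2$ members. This proves Assertion 2.

For $k=2$, the singular value decomposition splits $H$ into invariant planes and a complement on which $M=T^{-1}$. On plane $j$, the operator $M$ has diagonal entries $1/t_1,1/t_2$ and off-diagonal entries $s_j/\sqrt{t_1t_2}$. This gives the stated equation. On that plane, $\pm(M-I)$ has a positive diagonal and determinant $[(1-t_1)(1-t_2)-s_j^2]/(t_1t_2)$. Assertion 3 follows. ∎

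*Proof of Lemma 2.2.* After shuffling, let $\tau_i$ record which entries of lists $i$ and $i+1$ belong to the same path. The lists and the $\tau_i$ have joint density
$$\prod_i\frac1{m!}\prod_a\xi_i\big(x^i_a,x^{i+1}_{\tau_i(a)}\big).$$
Summing over the $\tau_i$ gives $L$. The potentials cancel from the conditional law of the $\tau_i$, which is therefore the Gibbs law. So the Gibbs matching maps $L$ to $\pi^{\otimes m}$.

Shuffling maps the two output laws back to $\varphi$ and $L$. Markov kernels do not increase total variation, so the two distances are equal. ∎

## Appendix B. Omitted proofs of Section 4

*Proof of Corollary 4.2.* By Theorem 1.1, it suffices to show that $\sup_{P,Q}\rho=\tanh(\Delta/4)$.

The ratio $\xi(x,\cdot)/\xi(x',\cdot)$ lies in an interval $[a,b]$ with $a\le1\le b\le ae^\Delta$. By convexity, the total variation distance between the two conditional laws is at most $(1-a)(b-1)/(b-a)\le\tanh(\Delta/4)$. So both conditional expectation operators contract oscillations by this factor. The top singular functions are bounded because $\xi$ is bounded. Hence $\rho\le\tanh(\Delta/4)$.

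Conversely, take uniform two-point marginals with cross-difference $\Delta'\ge0$. The plan has entries $(1+\rho)/4$ and $(1-\rho)/4$, and its odds ratio is $e^{\Delta'}$. Thus $\rho=\tanh(\Delta'/4)$. ∎

*Proof of Corollary 4.3.* We follow the argument for strong concavity of the dual problem in Delalande (2022) and Chizat et al. (2024). Translating a marginal changes $c$ only by additive terms, so we center both balls at the origin.

Write $\pi(dy\mid x)=e^{(x\cdot y-\psi(x))/\epsilon}\tilde Q(dy)$. Then $\psi$ is convex and $R_2$-Lipschitz, with $\nabla^2\psi=\mathrm{Cov}(Y\mid x)/\epsilon$. For bounded $v$, the function $u(x)=\mathbb E[v(Y)\mid x]$ has gradient $\mathrm{Cov}(v,Y\mid x)/\epsilon$. By Cauchy–Schwarz,
$$\nabla u\,\nabla u^\top\preceq\epsilon^{-1}\mathrm{Var}(v\mid x)\,\nabla^2\psi.$$

Let $d\tilde P\propto e^{-\psi/(2R_1R_2)}dP$. The inequality of Brascamp and Lieb (1976) gives
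$$\mathrm{Var}_{\tilde P}(u)\le\frac{2R_1R_2}\epsilon\int\mathrm{Var}(v\mid x)\,d\tilde P.$$
If $\nabla^2\psi$ is singular, we add a vanishing multiple of $|x|^2$ to $\psi$ in the definition of $\tilde P$. The exponent $\psi/(2R_1R_2)$ oscillates by at most one on the ball, so returning to $P$ costs a factor $e$.

Since $\mathrm{Var}_Q(v)=\mathrm{Var}_P(u)+\mathbb E\,\mathrm{Var}(v\mid X)$, we obtain $\rho^2/(1-\rho^2)\le2eR_1R_2/\epsilon$. Finally, $1/(1-\rho)\le2/(1-\rho^2)$. ∎

## Appendix C. Omitted proofs of Section 5

*Proof of Lemma 5.1.* For Assertion 1, inequality (10) allows us to replace $g,h$ by uniformly bounded kernels. Then
$$(g^\circ h^\circ)_{ab}=\frac1{\sqrt{N_{i(a)}N_{i(b)}}}\sum_{e\ne a,b}\frac{g(Z_a,Z_e)h(Z_e,Z_b)}{N_{i(e)}}.$$
Let $a\ne b$ and condition on $Z_a,Z_b$. The sum has mean $(gh)(Z_a,Z_b)+O(1/m)$ and variance $O(1/m)$. The diagonal entries of $g^\circ h^\circ$ are $O(1/m)$. Hence $\mathbb E\|g^\circ h^\circ-(gh)^\circ\|^2_{HS}=O(1/m)$.

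If $\phi$ is a polynomial, then $\Phi(S)$ is a sum of products of $S$ and block-scalar operators, each containing $S$. So Assertion 2 for polynomials follows from Assertion 1.

For general $\phi$, use (10) to choose a compact interval that contains all relevant spectra with probability as close to one as desired. Approximate $\phi'$ within $\eta$ on this interval by the derivative of a polynomial. By (9), the replacement changes $\Phi(h)$ by at most $\mathcal K\eta\|h\|_2$ and $\Phi(h^\circ)$ by at most $\mathcal K\eta\|h^\circ\|_{HS}$. Use (10) once more and let $\eta\to0$. ∎

*Proof of Lemma 5.2.* Fix two consecutive pools $i,i+1$ and write $\xi=\xi_i$. Averages, written with a bar, and the norms $\|\cdot\|_2$ of vectors refer to the uniform measures on these pools. Let $(\Xi v)_a=N_{i+1}^{-1}\sum_b\xi(Z_a,Z_b)v_b$. We claim the following for $\Xi$, and by symmetry for its adjoint $\Xi^*$:

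- (a) $\|\Xi1-1\|_2=O_p(m^{-1/2})$;
- (b) $\|\Xi1-1\|_\infty=o_p(1)$;
- (c) $\|\Xi\|_{2\to\infty}=o_p(m^{1/2})$;
- (d) $\|\Xi v\|_2\le(\rho_0+o_p(1))\|v\|_2$, uniformly over $v$ with $\bar v=0$.

Claim (a) is a variance computation. For (b) and (c), split $\xi=\xi'+\xi''$ with $\xi''=\xi1\{\xi>\lambda\}$. By admissibility, $\|\xi''\|_2$ is uniformly small for large $\lambda$.

The conditionally centered row averages of $\xi'$ tend to zero uniformly, by Hoeffding's inequality and a union bound. Those of $\xi''$ have an expected sum of squares at most $\mathcal K\|\xi''\|_2^2$. This gives (b). Next,
$$\|\Xi\|^2_{2\to\infty}\le\lambda^2+N_{i+1}^{-1}\sum_{a,b}\xi''(Z_a,Z_b)^2,$$
and the last term has mean $N_i\|\xi''\|_2^2$. This gives (c).

For (d), apply Lemma 5.1 to $h=\zeta_i+\zeta_i^*$, with $T_0=0$, $T_1=I$ and $\phi(x)=(x-\rho_0)_+^2$. Then $\Phi(h)=0$, so $\|\zeta_i^\circ\|\le\rho_0+o_p(1)$.

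We now construct the scaling. For a positive vector $y$, let $F(y)=y^{-1}/\overline{y^{-1}}-1$, with inverses taken entrywise. If $\|y-1\|_\infty\le\eta<1$, then
$$\overline{F(y)}=0,\qquad\|F(y)\|_2\le\frac{1+\eta}{1-\eta}\|y-1\|_2,\qquad\|F(y)\|_\infty\le\frac{2\eta}{1-\eta}.$$
Consider the map
$$(u,v)\mapsto\big(F(\Xi(1+v)),\,F(\Xi^*(1+u))\big)$$
on the set of centered pairs with $\|u\|_2,\|v\|_2\le\beta m^{-1/2}$. By (b) and (c), both arguments of $F$ are uniformly $1+o_p(1)$. By (a), (d) and $\rho_0<1$, the map preserves this set with probability as close to one as desired, once $\beta$ and then $m$ are large. Brouwer's theorem gives a fixed point, and it satisfies $\|u\|_\infty+\|v\|_\infty=o_p(1)$.

At the fixed point, the matrix $(1+u_a)\xi(Z_a,Z_b)(1+v_b)$ has constant row averages and constant column averages. The two constants agree and equal $1+o_p(1)$. Dividing by this constant gives a scaling as in stage 1.

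The scaled matrix is unique. Indeed, for two scalings $\hat\xi,\hat\xi'$, the function $\log(\hat\xi/\hat\xi')$ is additive on their common support, so $\sum(\hat\xi-\hat\xi')\log(\hat\xi/\hat\xi')=0$. Hence $\hat\xi_i=(1+o_p(1))\xi_i$, uniformly over the entries.

By (10), it follows that $\|\hat\zeta-\zeta^\circ\|_{HS}=o_p(1)$. Lemma 5.1 then gives $\|\hat A-A^\circ\|_{HS}=o_p(1)$. Finally, let $\phi(x)=-1/\chi(\pm(x-1))$, which is $C^1$ with bounded derivative. Then
$$B(S)=R\big[\phi(T^{-1}+T^{-1/2}ST^{-1/2})-\phi(T^{-1})\big]R,$$
and the lemma follows from (9) and Lemma 5.1. ∎

*Proof of Lemma 5.3.* The spectral gap of random transpositions (Diaconis and Shahshahani, 1981), tensorized over the pools, gives
$$\mathrm{Var}f(\sigma)\le\sum_i\frac1{2N_i}\sum_{a<b\text{ in pool }i}\mathbb E\big(f(\sigma^{ab})-f(\sigma)\big)^2,$$
where $\sigma^{ab}$ is $\sigma$ with two entries exchanged. Take $f(\sigma)=\sigma^\top E\sigma$ for a symmetric matrix $E$. The difference is at most
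$$\mathcal K\big(|(E\sigma)_a|+|(E\sigma)_b|+|E_{aa}|+|E_{bb}|+|E_{ab}|\big).$$
Since $\mathbb E\sigma\sigma^\top\preceq2I$, we obtain $\mathrm{Var}(\sigma^\top E\sigma)\le\mathcal K\|E\|^2_{HS}$.

Apply this conditionally on the points, with $E=B(\hat A)-B^\circ$. By Lemma 5.2, the two scores of each candidate differ by a term common to all candidates, plus $o_p(1)$. The common term cancels in the normalization. ∎

*Proof of Lemma 5.4.* Expanding $\prod(1+\zeta_i)$ in the permanent gives
$$L_i=\sum_{r=0}^m\frac{m^r}{m(m-1)\cdots(m-r+1)}\,\frac{\mathsf U_\omega(\zeta_i^{\otimes r})}{r!}.$$
These terms are orthogonal. The $r$-th term equals $\binom mr^{-1}\sum_{V,V'}\bar h(x_V,y_{V'})$. Here $V,V'$ range over the $r$-subsets of the two lists, and
$$\bar h(x,y)=\frac1{r!}\sum_\tau\prod_{l\le r}\zeta_i(x_l,y_{\tau(l)})$$
is the kernel of the $r$-th symmetric tensor power of $\zeta_i$. By degeneracy, the $r$-th term has squared norm $a_r=\|\bar h\|_2^2$. With $s_j$ the singular values of $\zeta_i$,
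$$\sum_ra_rz^r=\prod_j(1-zs_j^2)^{-1}.$$
Fix $z>1$ with $z\rho_0^2<1$. The product is bounded on $\Theta$, so $a_r\le\mathcal Kz^{-r}$.

On the Gaussian side, let $\Lambda_i=\Lambda_{I+\zeta_i+\zeta_i^*}$. Mehler's formula gives $\Lambda_i=\sum_rI_{2r}^G(\zeta_i^{\otimes r})/r!$, and the terms have the same squared norms $a_r$. Each $\Lambda_i$ is the transition density of a Gaussian Markov kernel from block $i$ to block $i+1$. The resulting chain has covariance (3), so $\prod_i\Lambda_i=\Lambda_\Gamma$.

Each $L_i$ has conditional mean one given either of its two lists. Integrating from both ends of the chain gives
$$\mathbb E\Big(L-\prod_i[L_i]_\lambda\Big)\le\sum_i\mathbb E(L_i-\lambda)_+\le\frac{\mathcal K}\lambda.$$
Moreover, $\|\prod_i[L_i]_\lambda-\tilde L\|_1\le\mathcal K\lambda^{k-2}z^{-q/2}+o(1)$. The same bounds hold for the $\Lambda_i$. Choose first $\lambda$ and then $q$. ∎

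*Proof of Lemma 5.5.* Centering a bounded kernel in each variable keeps it bounded and is the orthogonal projection onto degenerate kernels. By (11) and the same bound for Wiener integrals, we may therefore assume that the $h_j$ are uniformly bounded. By mollification, we may assume that $\Psi$ has bounded derivatives up to order three.

Let $G_a$ be independent isonormal processes on $L_0^2(P_{i(a)})$. Expand the kernels in orthonormal bases $(e_s)$ of these spaces. Each statistic is then a multilinear form in the sequences $(e_s(Z_a))_s$. We replace these sequences by $(G_a(e_s))_s$, one index $a$ at a time.

At every stage, a single kernel term is, given the remaining points, a Gaussian chaos of bounded order with second moment at most $\|h_j\|_\infty^2$. So its fourth moment is bounded. It also has conditional mean zero in each of its variables.

Let $\Delta_a$ be the vector of the parts of the statistics that involve index $a$. Given all other variables, it is centered, and it has the same covariance before and after the replacement.

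Consider the fourth moment of a component of $\Delta_a$ of order $r$. A product of four terms contributes only if every index other than $a$ occurs at least twice. There are $O(m^{2r-2})$ such products, each of size $O(m^{-2r})$. Hence $\mathbb E|\Delta_a|^4=O(m^{-2})$ and $\mathbb E|\Delta_a|^3=O(m^{-3/2})$. By Taylor's formula, all replacements together change $\mathbb E\Psi$ by $O(m^{-1/2})$.

The process $\tilde G^j=\sum_a\omega_a^jG_a$ is isonormal on $H$. The fully replaced statistic is $I_{r_j}^{\tilde G^j}(h_j)$ without the terms that repeat an index. Those terms have total variance at most $\mathcal K\max_a(\omega^j_a)^2\to0$.

Finally, let $g_{i,m}$ be the actual Gram matrices. On block $i$, realize $(\tilde G^j)_j$ and $(G^j)_j$ by applying $g_{i,m}^{1/2}$ and $g_i^{1/2}$ to the same $p$ independent isonormal processes. The correlation between $\tilde G^j$ and $G^j$ on that block is $(g_{i,m}^{1/2}g_i^{1/2})_{jj}\to1$. So their integrals of $h_j$ differ by $o(1)$ in $L^2$. ∎
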